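\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage[shortlabels]{enumitem}
\setlist{itemsep=0ex,topsep=0ex,parsep=0.4ex}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\let\emptyset\varnothing
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{{\rm ex}}

\title{On subcubic layered graphs of almost full Tur\'an density in a hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Tur\'an density $\pi_\square(H)$ of a graph $H$ in a hypercube is the limiting proportion of the edges of $Q_n$ that an $H$-free subgraph can have. Axenovich and Peji\'c found layered graphs of any prescribed girth whose densities tend to one as their degrees tend to infinity. We show that degree three is enough, and we obtain the best possible exponent in the rate of convergence. For every $\eps>0$ and all large $N$, there is an induced subgraph $H$ of an edge layer with at most $N$ vertices, maximum degree three, girth $\Omega_\eps(\log N)$ and $\pi_\square(H)\geq1-N^{-1+\eps}$. Two colours suffice to avoid monochromatic copies of $H$ in every hypercube. We also construct subcubic graphs of logarithmic girth whose densities tend to one although they have the Ramsey property in the hypercube.
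\end{abstract}

\section{Introduction}

The vertices of the \emph{hypercube} $Q_n$ are the subsets of an $n$-element ground set, and two of them are adjacent if they differ in exactly one element. The sets of sizes $r-1$ and $r$ induce its $r$th \emph{edge layer}. Subgraphs of hypercubes are called \emph{cubical}, and subgraphs of edge layers are called \emph{layered}. Writing $\ex(Q_n,H)$ for the maximum number of edges in an $H$-free subgraph of $Q_n$, the \emph{Tur\'an density of $H$ in a hypercube} is
\[
\pi_\square(H)=\lim_{n\to\infty}\ex(Q_n,H)/|E(Q_n)|.
\]
A random automorphism of $Q_n$ must send some edge of a fixed copy of $H$ outside any given $H$-free subgraph. Hence every cubical graph with at least one edge satisfies
\begin{equation}\label{eq:trivial}
\pi_\square(H)\leq1-1/|E(H)|.
\end{equation}

\paragraph{Related work.}
Even cycles of length at least $12$ have density zero by results of Chung~\cite{Ch} and of F\"uredi and \"Ozkahya~\cite{FO}, and Conlon~\cite{C} gave a general sufficient condition for density zero. Graphs that are not layered have density at least $1/2$. Answering a question of Axenovich, Martin and Winter~\cite{AMW}, Behague, Leader, Morrison and Williams~\cite{BLMW} found cubical graphs of this kind with arbitrarily high girth. The $10$-cycle has positive density, see Grebennikov and Marciano~\cite{GM}, even though it has the Ramsey property, see Alon, Radoi\v{c}i\'c, Sudakov and Vondr\'ak~\cite{ARSV}.

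Strong bounds close to one come from the linear-algebraic construction of daisy-free hypergraphs by Ellis, Ivan and Leader~\cite{EIL}. Alon's refinement~\cite{Alon} gives $\pi_\square(Q_d)\geq1-N^{-1/2+o(1)}$, where $N=2^d$. Recently, Peji\'c~\cite{P} showed that the daisy formed by the $s$-subsets of a $t$-set has hypergraph Tur\'an density $1-\Theta_s(t^{-(s-1)})$, whatever the size of its stem. See also~\cite{PYZ} for related results.

The closest work to ours is that of Axenovich and Peji\'c~\cite{AP}. They proved that the $1$-subdivisions of suitable $d$-regular expanders of any girth have density $1-O(d^{-1/2})$. These graphs are induced subgraphs of an edge layer, and a $2$-colouring avoids monochromatic copies of them. Large degrees cannot be avoided in this approach: averaging and the Erd\H{o}s--Stone theorem show that the $1$-subdivision of a graph of maximum degree $d$ has density at most $1-1/(2d)$. Also, for girth $g$ and $N$ vertices, the error term $d^{-1/2}$ is at least $N^{-O(1/g)}$. This leads to the following questions.

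\emph{Can graphs of bounded degree and high girth have Tur\'an densities tending to one? How close to the bound \eqref{eq:trivial} can they come?}

We show that maximum degree three suffices, and that such graphs come within a factor $N^\eps$ of the error term in \eqref{eq:trivial}.

\paragraph{Our construction.}
We begin with the incidence graph between the pairs and the triples of three random Latin squares. This graph is $3$-regular, and after its few short cycles are removed, it is an induced subgraph of the third edge layer. Our main step is to show that it has essentially only one embedding into a hypercube, even if many well-separated vertices are deleted. These deletions leave vertices of degree two. We use them to join many copies of the graph, one for each $s$-subset of an $n$-set, so that in every embedding the centres of the copies contain a large daisy. A variant of the constructions in~\cite{EIL,P} then gives the following.

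\begin{theorem}\label{main}
For every $\eps>0$ there is $c>0$ such that, for all sufficiently large $N$, some induced subgraph $H$ of an edge layer has at most $N$ vertices, maximum degree three, girth at least $c\log N$, and
\[
\pi_\square(H)\geq1-N^{-1+\eps}.
\]
In addition, every hypercube has a $2$-edge-colouring without a monochromatic copy of $H$.
\end{theorem}

The exponent $-1$ is best possible by \eqref{eq:trivial}. This remains true without any restriction on degrees or girth, since a cubical graph on $N$ vertices has $O(N\log N)$ edges. The degree is best possible as well. A cubical graph of maximum degree two and girth greater than $10$ has density zero, since by~\cite{Ch,FO} its components can be found in disjoint subcubes.

The same building block shows that a density close to one does not force any colouring with boundedly many colours to avoid $H$.

\begin{theorem}\label{ramsey}
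There is $c>0$ such that, for all sufficiently large $N$, some layered graph $H$ with the Ramsey property has at most $N$ vertices, maximum degree three, girth at least $c\log N$, and $\pi_\square(H)\geq1-N^{-c}$.
\end{theorem}

\paragraph{Notation and definitions.}
A graph $G$ has $|G|$ vertices and $\|G\|$ edges. It is an \emph{$h$-expander} if at least $h|U|$ edges leave each set $U$ of at most $|G|/2$ vertices. Logarithms are natural, $[n]=\{1,\ldots,n\}$, and $A+x$ stands for $A\cup\{x\}$.

We regard all hypercubes as subgraphs of the hypercube $Q$ on the finite sets of positive integers, and call these integers \emph{coordinates}. An edge $\{A,A+c\}$ has \emph{direction} $c$ and \emph{prefix sum} $|A\cap[c-1]|$. An \emph{embedding} is an injective homomorphism into $Q$. A homomorphism is \emph{locally injective} if it is injective on every neighbourhood. A map on the subsets of a finite set $Z$ is \emph{standard} if it has the form $v\mapsto S\triangle\sigma(v)$, where $S\in V(Q)$ and $\sigma$ is an injection from $Z$ to the coordinates.

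Three distinct vertices of $Q$ have at most one common neighbour. Five or more vertices at pairwise distance two have exactly one, since four or more pairwise intersecting $2$-sets form a star. A graph $H$ has the \emph{Ramsey property} if, for each fixed number of colours, all edge colourings of all large hypercubes contain a monochromatic copy of $H$.

\section{Preliminary results}

Let $Z=Z_1\cup Z_2\cup Z_3$ consist of three disjoint \emph{parts} of $k$ \emph{points} each. A \emph{pair} or a \emph{triple} is a set of two or three points from different parts. A \emph{Latin square} is a set of triples covering every pair exactly once. We need the following result of Jain and Pham~\cite{JP} and, independently, Keevash~\cite{K}; see~\cite{AM} for this formulation.

\begin{lemma}[Jain, Pham~\cite{JP}; Keevash~\cite{K}]\label{spread}
There is a constant $C$ such that, for all large $k$, there is a random Latin square $L$ with $\Pr(\mathcal F\subseteq L)\leq(C/k)^{|\mathcal F|}$ for every set $\mathcal F$ of triples.
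\end{lemma}

Given three Latin squares, let $\Gamma_0$ be the containment graph between all pairs and the triples of the squares, where a triple gives one vertex for each square containing it. This is a $3$-regular graph on $6k^2$ vertices. The edge between $p$ and $p+i$ \emph{adds} the point $i$. The \emph{link} of $i$ is the subgraph induced by the $5k$ vertices containing $i$.

\begin{lemma}\label{random}
There is $h\in(0,1)$ such that, for every $\alpha\in(0,1/100)$, there is $\gamma>0$ with the following property. For all large $k$ and $g=\lfloor\gamma\log k\rfloor$, we have $3^g\leq k^{\alpha/5}$, and $\Gamma_0$ can be chosen so that:
\begin{enumerate}[(a)]
\item all but at most $k^{2/3}$ links are $h$-expanders;
\item there are at most $k^{3/2}$ cycles of length at most $g$;
\item for any points $i,j$, possibly equal, at most $k^{\alpha/2}$ paths of length between $2$ and $g$ start at a triple containing $i$, end at a triple, and have a last edge that adds $j$;
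\item if $K$ is a connected subgraph, $|K|\geq g$, and every point lies in at most $k^{1-\alpha}$ vertices of $K$, then $\|K\|\leq(1+O_\alpha(1/\log k))|K|$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{random}]
Take three independent squares from Lemma~\ref{spread}, and in each of them permute each part uniformly and independently. Any $m$ prescribed triples, each with a prescribed square, occur with probability at most $(C/k)^m$. We show that each property holds with probability $1-o(1)$. Below, $C_1$ is a sufficiently large absolute constant and $\gamma$ is small in terms of $C_1$ and $\alpha$.

For (a), we use the usual calculation for random expanders. A link is the $1$-subdivision of the union of three independent uniform perfect matchings between two $k$-sets. Let $\eta>0$ be a small constant, $1\leq r\leq k/2$ and $r'=\lfloor(1+\eta)r\rfloor$. The probability that some $r$-set on a given side has at most $r'$ neighbours in this union is at most
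\[
\binom k{r'}\binom{r'}r^3\binom kr^{-2}
\leq(r/k)^{(1-\eta)r}(2e/\eta)^{3\eta r}\leq(r/k)^{r/2}.
\]
These bounds sum to $O(k^{-1/2})$. Suppose that there is no such set, and let $U$ be a set of at most $k$ vertices, with $u_1\leq u_2$ vertices on the two sides. Then at least $\max\{3(u_2-u_1),(1+\eta)u_1-u_2\}=\Omega(|U|)$ edges leave $U$. Subdividing the edges changes the expansion by at most a constant factor, so Markov's inequality gives (a).

For (b), consider a cycle through $m\geq2$ triples. There are $3k^3$ choices for the first triple, at most $9k$ for each of the next $m-2$, and $O(1)$ for the last, which is determined by two of its pairs and its square. The expected number of cycles of length at most $g$ is thus at most $C_1^gk=o(k^{3/2})$.

For (c), a path through $m\geq2$ triples can be chosen in at most $3k^2(9k)^{m-2}\cdot9$ ways. So the sum of $(C/k)^m$ over all possible paths is at most $\mu=C_1^g$. For $\ell=\lceil8\mu+3\log k\rceil$, the probability that $\ell$ vertex-disjoint such paths occur is at most $\mu^\ell/\ell!\leq k^{-3}$. Each path meets at most $C_1^g$ such paths. Taking a union bound over $i,j$ and using $\ell C_1^g\leq k^{\alpha/2}$ gives (c).

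For (d), let $K$ have $m$ triples, so $g/4\leq m\leq|K|$. List them in breadth-first order, so that each triple after the first shares a pair with its parent. Call a triple \emph{closing} if at least two of its pairs lie in earlier triples, and let $r$ triples be closing. The $m$ triples and all their pairs form a connected graph with $3m$ edges and at least $3m+1-2r$ vertices. This graph contains $K$, so $\|K\|\leq|K|+2r$.

The search tree, the squares, the pairs shared with parents and the positions of the closing triples can be specified in $2^{O(m)}$ ways. There are then $k^3$ choices for the first triple and at most $k$ for each later one. For a closing triple there are at most $2k^{1-\alpha}$, since its third point lies in an earlier triple together with a point of the shared pair. Thus the expected number of lists with given $m$ and $r$ is at most $C_1^mk^{2-\alpha r}$. If $C_2$ is large in terms of $\alpha$ and $\gamma$, the sum over all $m\geq g/4$ and $r\geq C_2m/\log k$ is $o(1)$. This gives (d).
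\end{proof}

From now on, fix
\[
M=\lceil1200/h\rceil,\qquad\alpha=1/(10M),
\]
let $k$ be large, and take $g$ and $\Gamma_0$ from Lemma~\ref{random}. Implicit constants without a subscript are absolute. Let $\Gamma$ be obtained from $\Gamma_0$ by deleting the at most $gk^{3/2}$ vertices on cycles of length at most $g$. Repeated triples lie on $4$-cycles, so $\Gamma$ is an induced subgraph of the third edge layer on $Z$, and its girth exceeds $g$.

The following pruning argument for expanders is standard.

\begin{lemma}\label{pruning}
If $G'$ is obtained from an $h$-expander $G$ by deleting $b$ edges, then $G'$ contains a possibly empty $h/2$-expander on at least $|G|-10b/h$ vertices.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{pruning}]
We may assume that $b<h|G|/10$. Let $U$ be a largest set of at most $|G|/2$ vertices that is left by at most $h|U|/2$ edges of $G'$. Then $|U|\leq2b/h<|G|/5$. Suppose that a set $U'$ shows that $G'-U$ is not an $h/2$-expander. Then at most $h|V|/2$ edges of $G'$ leave $V=U\cup U'$, and so $|G|/2<|V|\leq3|G|/5$. Applying the expansion of $G$ to the complement of $V$ gives $2h|G|/5\leq3h|G|/10+b$, a contradiction.
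\end{proof}

The next lemma is the main step. Using expansion to compare an embedding with its coordinatewise majority is an idea from~\cite{AP}. Here we apply it inside each link, and use Lemma~\ref{random}(c) and (d) to control the coordinates that are rare in a link.

\begin{lemma}\label{stability}
Let $b\geq k^{2-\alpha}$, and let $F\subseteq\Gamma$ contain all but at most $b$ edges of $\Gamma_0$. Let $P\subseteq V(F)$ have at most $k/10$ members containing any given point. Let $v\mapsto A_v$ be a locally injective homomorphism from $F$ to $Q$ that is injective on $P$ and on $V(F)\setminus P$. Then it agrees with a standard map on all but $O(b)$ vertices.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{stability}]
If the link of $i$ is an $h$-expander, apply Lemma~\ref{pruning} to the part of it that lies in $F$, and call the result the \emph{core} of $i$. Other points get an empty core. Each edge lies in two links, so all but $O(b)$ vertices of $\Gamma_0$ lie in the cores of all their points. Hence all but $O(b/k)$ points lie in fewer than $k/2$ pairs for which this fails. For any two such points $i,i'$, there is a point $j$ whose core meets the core of $i$ in $\{i,j\}$ and the core of $i'$ in $\{i',j\}$. Cores have diameter $O(\log k)$, so all but $O(b)$ vertices are at pairwise distance $O(\log k)$ in $F$.

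Delete the other vertices, and translate the map so that $|A_v|=O(\log k)$ for all remaining $v$. Then repeatedly delete vertices of degree at most one. Each such step decreases $\sum_v(3-\deg v)$, so there are $O(b)$ steps. We keep the name $F$ for the resulting graph and choose the cores anew for it. It misses $O(b)$ edges of $\Gamma_0$, and all its degrees are three, apart from $O(b)$ vertices of degree two.

Let $C_*$ be the set of coordinates that lie in $A_v$ for at least $k^{2-4\alpha}$ vertices $v$. For a point $i$, let $C_i$ be the set of coordinates outside $C_*$ that lie in $A_v$ for more than $k^{1-\alpha}$ vertices $v\ni i$. For $c\notin C_*$, let $I_c=\{i:c\in C_i\}$. Double counting gives
\[
|C_*|=O(k^{4\alpha}\log k),\qquad|C_i|=O(k^\alpha\log k),\qquad|I_c|\leq3k^{1-3\alpha}.
\]
Since $\sum_c|I_c|=\sum_i|C_i|$, it follows that
\begin{equation}\label{eq:squares}
k^{\alpha/2}\sum_c|I_c|^2=O(k^{2-3\alpha/2}\log k)\leq b.
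\end{equation}

A coordinate $c\notin C_*$ is \emph{light at $v$} if $c\in A_v$ and $v\cap I_c=\emptyset$. Let $F_c$ be the subgraph of $F$ induced by the vertices at which $c$ is light. An edge of $F$ with exactly one end in $F_c$ is an \emph{exit} for $c$ if its image has direction $c$, and an \emph{attachment} for $c$ otherwise. Thus an attachment joins a pair in $F_c$ to a triple and adds a point of $I_c$.

An edge between $p$ and $t=p+i$ is \emph{regular} if its direction $c$ satisfies $c\in A_t\setminus C_*$ and $t\cap I_c=\{i\}$. Let $\xi$ be the number of irregular edges of $F$. Exits are irregular, and an edge is an exit for at most one coordinate. So the total number $x$ of exits is at most $\xi$.

Let $a$ be the number of attachments, summed over all $c$. Let $y$ count the choices of $(v,c)$ such that $v$ has degree three, $c$ is light at $v$, and there is no exit for $c$ at $v$.

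\begin{claim}\label{claim:light}
$a+y=O(b+\xi/\log k)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:light}]
Call an attachment for $c$ \emph{crowded} if its pair is within distance $g-2$ in $F_c$ of the pair of another attachment for $c$. A crowded attachment is the last edge of a path as in Lemma~\ref{random}(c) with $i,j\in I_c$. By \eqref{eq:squares}, there are at most $b$ crowded attachments in total.

A component $K$ of $F_c$ has at most $1+O(|K|/g)$ other attachments, since their pairs are far apart in $K$. If $|K|\leq g$, then $K$ is a tree. Otherwise Lemma~\ref{random}(d) applies to $K$, by the definition of $I_c$. In both cases, $\|K\|$ plus the number of these attachments is at most $(1+O(1/\log k))|K|$. With $L=\sum_c|F_c|$ and $e=\sum_c\|F_c\|$, we get $e+a\leq L+b+O(L/\log k)$.

Let $L_3$ be the contribution to $L$ of the vertices of degree three in $F$. Summing degrees gives $2L+L_3=2e+a+x$, and therefore
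\[
L_3-x+a=2(e+a-L)\leq2b+O(L/\log k).
\]
Only $O(b)$ exits are at vertices of degree two, so $L_3-x\geq y-O(b)$. Also, $L\leq y+\xi+O(b\log k)$. Substituting these two bounds proves Claim~\ref{claim:light}.
\end{proof}

Put $B_i(v)=A_v\cap(C_*\cup C_i)$. Let $B_i$ consist of the coordinates that lie in $B_i(v)$ for more than half of the vertices $v$ of the core of $i$. The set $B_i(v)$ does not change along a regular edge in the link of $i$. Applying the expansion of each core to one coordinate at a time gives
\begin{equation}\label{eq:majority}
\sum_i\ \sum_{v\text{ in the core of }i}|B_i(v)\triangle B_i|\leq4\xi/h.
\end{equation}
Call a vertex $v$ of $F$ \emph{exceptional} if one of the following holds:
\begin{enumerate}[(i)]
\item $v$ has degree two, or is missing from the core of one of its points, or contains two points of the same set $I_c$;
\item $v$ is an end of an attachment, or some coordinate is light at $v$ and has no exit there;
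\item $|B_i(v)\triangle B_i|>M$ for some $i\in v$;
\item $A_v\subseteq C_*\cup C_i$ and $|A_v\triangle B_i|\leq M$ for some $i\in Z$.
\end{enumerate}
Our map takes each value at most twice, so at most $6k^{1+5\alpha M}=6k^{3/2}$ vertices satisfy (iv). By \eqref{eq:squares}, \eqref{eq:majority} and Claim~\ref{claim:light}, the number of exceptional vertices is at most
\begin{equation}\label{eq:exceptional}
4\xi/(hM)+O(b+\xi/\log k).
\end{equation}

\begin{claim}\label{claim:regular}
If no exceptional vertex is within distance four of a triple $t$ in $F$, then all edges at $t$ are regular and $|A_t\cap C_i|=1$ for each $i\in t$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:regular}]
We first show that, for each pair $p=\{i,j\}\subseteq t$, the set $A_p$ meets both $C_i$ and $C_j$. Every coordinate that is light at $p$ has an exit there, so there are at most three of them. Starting at $p$, remove them one at a time by following exits. We meet no attachment, so those not yet removed remain light and again have exits. After at most three steps, we reach a vertex $v$ with $A_v=A_p\cap(C_*\cup C_i\cup C_j)$. If $A_p\cap C_j=\emptyset$, then $A_v=B_i(p)$. So $p$ satisfies (iii) or $v$ satisfies (iv), a contradiction. The same argument applies to $C_i$.

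Now fix $i\in t$ and let $p=t\setminus\{i\}$. No $c\in C_i$ lies in both $A_t$ and $A_p$. Indeed, $t\cap I_c=\{i\}$ as $t$ does not satisfy (i), so $pt$ would be an attachment for $c$. Since the images of the other two pairs of $t$ meet $C_i$, some edge at $t$ has its direction in $C_i$. The three sets $C_i$ with $i\in t$ are disjoint, so exactly one edge does. Hence $A_t\cap C_i=A_{p'}\cap C_i\neq\emptyset$ for one of the two pairs $p'\subseteq t$ containing $i$. Every element of this set is missing from $A_p$, and so equals the direction of $pt$. This proves Claim~\ref{claim:regular}.
\end{proof}

A ball of radius four has at most $46$ vertices. By Claim~\ref{claim:regular} and \eqref{eq:exceptional},
\[
\xi\leq552\xi/(hM)+O(b+\xi/\log k).
\]
The choice of $M$ now gives $\xi=O(b)$.

Call a vertex $v$ of $F$ \emph{clean} if no exceptional vertex is within distance five of it and $B_i(v)=B_i$ for all $i\in v$. By \eqref{eq:majority} and \eqref{eq:exceptional}, all but $O(b)$ vertices of $\Gamma_0$ are clean. All edges at a clean vertex $v$ are regular, so no coordinate is light at $v$, and $A_v=\bigcup_{i\in v}B_i$.

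Call a point \emph{good} if it lies in fewer than $k/10$ vertices of $\Gamma_0$ that are not clean. The other points number $O(b/k)$ and lie in $O(b)$ vertices. A good point $i$ lies in a clean triple, so $B_i\cap C_i$ is a singleton $\{\sigma(i)\}$. For distinct good points $i,i'$, there is a point $j$ such that $\{i,j\}$ and $\{i',j\}$ are clean pairs outside $P$. Then $B_i\cap C_*=B_j\cap C_*=B_{i'}\cap C_*$. Also, $B_i\neq B_{i'}$, since these two pairs have different images. Thus there is $S\subseteq C_*$ with $B_i=S+\sigma(i)$ for all good $i$, and $\sigma$ is injective. Extend $\sigma$ to $Z$ using new coordinates. Then $A_v=S\triangle\sigma(v)$ for every clean vertex consisting of good points, which proves Lemma~\ref{stability}.
\end{proof}

We next show that well-separated deletions do not contribute to the error term. A vertex of $\Gamma$ is \emph{deep} if its distance in $\Gamma_0$ from $V(\Gamma_0)\setminus V(\Gamma)$ exceeds $g$. All but $O(k^{5/3})$ vertices are deep. A set of deep vertices is \emph{scattered} if their pairwise distances in $\Gamma_0$ exceed $g$.

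\begin{proposition}\label{rigidity}
Let $R$ be a scattered set, and call a pair \emph{loose} if it has a neighbour in $R$. Every embedding $f$ of $\Gamma-R$ agrees with some standard map on all but $O(k^{2-\alpha})$ of the vertices that are not loose pairs.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{rigidity}]
Choose a standard map minimising the number $w$ of disagreements outside the loose pairs. After applying an automorphism of $Q$ and identifying $Z$ with a set of coordinates, we may assume that it is the identity. Call $v$ \emph{right} if $f(v)=v$ and \emph{wrong} otherwise. Call $v$ \emph{low} if $f(v)$ is a one-element subset of $Z$. At most $3k$ vertices are low.

Let $\rho=\lfloor g/3\rfloor$. The balls of radius $\rho$ in $\Gamma_0$ around the vertices of $R$ are disjoint trees contained in $\Gamma$. Call $u\in R$ \emph{quiet} if its ball contains no low vertex and, for some $r$ with $4\leq r\leq\rho$, all vertices at distance $r$ from $u$ are right. All but at most $3k+w/(\rho-3)$ vertices of $R$ are quiet.

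\begin{claim}\label{claim:quiet}
If $u$ is quiet, then every wrong vertex within distance four of $u$ is a loose pair.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:quiet}]
Root the ball at $u$, and take $r$ as above. Among the wrong vertices at depth less than $r$, if there are any, let $v$ be any one of greatest depth. Its two children are right, so $f(v)$ is their other common neighbour in $Q$. If $v$ were a triple, it would be low. So $v$ is a pair $\{i,j\}$, and it suffices to show that its depth is one.

Otherwise, $v$ has a parent $\{i,j,l\}\neq u$ and a sibling, say $v'=\{i,l\}$. We have $f(v)=\{i,j,l_1,l_2\}$, where $l,l_1,l_2$ are distinct points of one part. The children of $v'$ are also right. So $f(v')$ is $\{i,l\}$ or $\{i,l,j_1,j_2\}$, where $j,j_1,j_2$ are distinct points of one part. Thus $|f(v)\triangle f(v')|\in\{4,6\}$, although $v$ and $v'$ have a common neighbour in $\Gamma-R$. This proves Claim~\ref{claim:quiet}.
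\end{proof}

Let $F$ be obtained from $\Gamma-R$ by restoring the quiet vertices and their edges, and let $P$ consist of these vertices and their neighbours. Let $f'$ be the identity on $P$ and equal to $f$ elsewhere. By Claim~\ref{claim:quiet}, $f'$ is the identity within distance four of each quiet vertex, so it is a locally injective homomorphism. It is injective on $P$ and on its complement, and on $\Gamma-R$ it differs from $f$ only at loose pairs.

Links have minimum degree two. So if a member of $P$ contains a point $i$, then the corresponding ball contains at least $\rho$ of the $5k$ vertices of the link of $i$. Hence at most $20k/\rho\leq k/10$ members of $P$ contain $i$. Lemma~\ref{stability} therefore applies to $f'$ with $b=O(k^{2-\alpha}+w/g)$. By the minimality of $w$, we get $w=O(k^{2-\alpha}+w/g)$, and so $w=O(k^{2-\alpha})$.
\end{proof}

\begin{lemma}\label{layer}
Let $s\geq2$ and $n\geq s+3$, and let $\psi$ be a locally injective homomorphism from the $s$th edge layer of $Q_n$ to $Q$. There is $Y\subseteq[n]$ with $|Y|\geq n/2$ such that $\psi$ agrees with a standard map on the subsets of $Y$ of sizes $s-1$ and $s$.
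\end{lemma}

\begin{proof}[Proof of Lemma~\ref{layer}]
For an $(s-2)$-set $R$, the at least five vertices $\psi(R+x)$, $x\notin R$, are at pairwise distance two. Let $\psi(R)$ be their common neighbour. We use induction on $s$.

If $s=2$, write $\psi(\{x\})=\psi(\emptyset)\triangle\{\tau(x)\}$. Then $\psi(\{x,y\})$ is either $\psi(\emptyset)\triangle\{\tau(x),\tau(y)\}$ or $\psi(\emptyset)$. By local injectivity, the sets $\{x,y\}$ of the second kind form a matching. Removing one element of each from $[n]$ gives $Y$.

Let $s\geq3$. Suppose that $\psi(R)=\psi(R')$ for distinct $(s-2)$-subsets of an $(s-1)$-set $T$. For each $x\notin T$, both $\psi(R)$ and $\psi(T+x)$ are adjacent to the three distinct vertices $\psi(T)$, $\psi(R+x)$ and $\psi(R'+x)$. So $\psi(T+x)=\psi(R)$ for all such $x$, contradicting local injectivity at $T$. Hence $\psi$ is locally injective on the $(s-1)$st edge layer too, and induction gives $Y$ and a standard map. The image of an $s$-subset of $Y$ is determined by the images of any three of its $(s-1)$-subsets, so it also agrees with this map.
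\end{proof}

The last ingredient adapts the random vector construction of Ellis, Ivan and Leader~\cite{EIL}. Peji\'c~\cite{P} obtained the sharp exponent for daisies by finding $s$ parallel vectors in a quotient space, and complements are treated as in~\cite{AP}. We require a large drop in rank, which allows us to remove a whole ball around a member of each daisy.

\begin{proposition}\label{host}
Let $u\geq0$ and $s\geq2u+2$ be integers and let $q$ be a prime power. For every $m$, there is $\mathcal D\subseteq V(Q_m)$ with
\[
|\mathcal D|\leq8(2u+1)q^{-(s-2u-1)^2}2^m
\]
and the following property. For all $S,Y\subseteq[m]$ with $|Y|\geq2sq^s$, there is an $s$-set $X\subseteq Y$ such that $\mathcal D$ contains every vertex of $Q_m$ within distance $u$ of $S\triangle X$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{host}]
Choose independent uniform vectors $a_{r,i}\in\mathbb F_q^r$ for $s\leq r\leq m$ and $i\in[m]$. Put $A$ into $\mathcal D_0$ if, for some such $r$ with $|A|-u\leq r\leq|A|+u$, the vectors $(a_{r,i})_{i\in A}$ have rank at most $d=r-s+u+1$. There are at most $4q^{d(r-d)}$ subspaces of dimension $d$ in $\mathbb F_q^r$. So, for fixed $A$ and $r$, this event has probability at most
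\[
4q^{-(|A|-d)(r-d)}\leq4q^{-(s-2u-1)^2}.
\]
Fix vectors for which $|\mathcal D_0|$ is at most its expectation. Let $\mathcal D$ consist of the members of $\mathcal D_0$ and their complements. It has the required size.

Given $S$ and $Y$, we may assume that $|Y\setminus S|\geq sq^s$, by complementing $S$ if necessary. Let $r=|S|+s$, and let $W\subseteq\mathbb F_q^r$ be a subspace of dimension $|S|$ containing $a_{r,i}$ for all $i\in S$. It has $q^s$ cosets, so there is an $s$-set $X\subseteq Y\setminus S$ whose vectors lie in one coset. The vectors of $S\cup X$ have rank at most $r-s+1$. Changing at most $u$ elements raises the rank by at most $u$, so all sets within distance $u$ of $S\cup X$ lie in $\mathcal D_0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

Fix an integer $s>10$ with $(s-10)/(s+40/\alpha)>1-\eps$. Let $n$ be large, $k=\lceil n^{20/\alpha}\rceil$ and $\kappa=n^5\leq k^{\alpha/4}$. We take $Z$ to be disjoint from $[n]$.

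Choose greedily a family $\mathcal T$ of $\Omega(k^2/3^g)=\Omega(k^{2-\alpha/5})$ triples at pairwise distance greater than $g+2$ in $\Gamma_0$, such that these triples and all their pairs are deep. Two members of $\mathcal T$ share at most one point. Fix a pair $p(t)\subseteq t$ for each $t\in\mathcal T$, and let $d_i$ be the number of members of $\mathcal T$ containing $i$.

Independently for each member of $\mathcal T$, leave it uncoloured with probability $3/4$, and otherwise give it a uniformly random colour from $[\kappa]$. The coloured triples are called \emph{ports}. We fix an outcome with the following properties.
\begin{enumerate}[(P1)]
\item Each point $i$ lies in at least $d_i/(8\kappa)-\sqrt k$ ports of each colour.
\item If $U,U'$ are subsets of different parts and $|U||U'|\geq k^{3/2}$, then at most a third of the pairs between $U$ and $U'$ lie in ports.
\end{enumerate}
Such an outcome exists by Chernoff's inequality: each of the $3k\kappa$ conditions in (P1) fails with probability $e^{-\Omega(\sqrt k)}$, and each of the $2^{O(k)}$ conditions in (P2) with probability $e^{-\Omega(k^{3/2})}$. Summing (P1) over all points shows that each colour has at least $k^{2-\alpha/2}$ ports.

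A \emph{test} consists of disjoint sets $R,\{x,y\},W\subseteq[n]$ of sizes $s-2$, $2$ and $3$. Its two \emph{bases} are $R+x$ and $R+y$, and its six \emph{members} are the sets $T+w$, where $T$ is a base and $w\in W$. Two tests \emph{conflict} if they have members $X$ and $X'$, respectively, with $|X\triangle X'|\leq2$. Each $s$-set is a member of $O_s(n^3)$ tests, so each test conflicts with $O_s(n^4)$ others. Colour the tests from $[\kappa]$ so that distinct conflicting tests get different colours.

For each $s$-set $X\subseteq[n]$, obtain $\Gamma_X$ from $\Gamma$ by deleting one vertex for each port $t$. We delete $p(t)$ if $X$ is a member of a test with the colour of $t$, and we delete $t$ otherwise. The deleted set is scattered. Let $H$ be the subgraph of the $(s+3)$rd edge layer on $Z\cup[n]$ induced by
\begin{itemize}
\item the sets $v\cup X$, where $X\subseteq[n]$, $|X|=s$ and $v\in V(\Gamma_X)$, and
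\item the \emph{connectors} $t\cup T$, where $t$ is a port and $T$ is a base of a test of the same colour.
\end{itemize}
The sets of the first kind induce the disjoint union of the graphs $\Gamma_X$. Since tests of one colour do not conflict, the neighbours of a connector $t\cup T$ are exactly the three sets $t\cup(T+w)$, $w\in W$. For the same reason, a port of $\Gamma_X$ is adjacent to exactly one connector, and it has degree two in $\Gamma_X$. So $H$ has maximum degree three and $|H|\leq7k^2n^s$. A cycle of $H$ either lies in one of the graphs $\Gamma_X$ or contains a path in one of them between two distinct ports. Thus the girth of $H$ exceeds $g$.

Let $f$ be an embedding of $H$ into some $Q_m$. For each $X$, Proposition~\ref{rigidity} gives a standard map $v\mapsto S_X\triangle\sigma_X(v)$. Call $v$ \emph{correct for $X$} if $v\in V(\Gamma_X)$ and $f(v\cup X)=S_X\triangle\sigma_X(v)$. With $O(k^{2-\alpha})$ exceptions, all ports of $\Gamma_X$ and all pairs that lie in no port are correct for $X$. In particular, two disjoint pairs are correct. Hence $S_X\subseteq[m]$, and $S_X$ is at distance two from a vertex of $f(H)$.

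\begin{claim}\label{claim:parallel}
If $|X\triangle X'|=2$, then $|S_X\triangle S_{X'}|=2$, and $\sigma_X(t)=\sigma_{X'}(t)$ for all but $O(k^{2-3\alpha/4})$ ports $t$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:parallel}]
Let $D=S_X\triangle S_{X'}$, and take a test with base $X\cap X'$ that has $X$ and $X'$ as members. If a port $t$ of its colour is correct for both, then the connector gives $|D\triangle\sigma_X(t)\triangle\sigma_{X'}(t)|=2$. So $|D|\leq8$. Call such a port \emph{typical} if, in addition, $\sigma_X(t)\cup\sigma_{X'}(t)$ is disjoint from $D$. This excludes only $O(k)$ further ports, so all but $O(k^{2-\alpha})$ ports of this colour are typical. They satisfy
\[
|D|+|\sigma_X(t)\triangle\sigma_{X'}(t)|=2,
\]
and the second term is even.

Suppose that $D=\emptyset$. Then each typical port contains pairs $p,p'$ with $\sigma_X(p)=\sigma_{X'}(p')$, and different ports give different pairs $p$. Consider the partial injection $\theta=\sigma_{X'}^{-1}\sigma_X$, and classify the points $i$ of its domain by the parts containing $i$ and $\theta(i)$. By the pigeonhole principle, there are classes $U,U'$ with $|U||U'|=\Omega(k^{2-\alpha/2})$ such that $U,U'$ lie in different parts and so do $\theta(U),\theta(U')$. Applying (P2) twice, for at least a third of the pairs $p$ between $U$ and $U'$, neither $p$ nor $\theta(p)$ lies in a port. For one of these, $p$ is correct for $X$ and $\theta(p)$ is correct for $X'$. Then $f(p\cup X)=f(\theta(p)\cup X')$, contradicting injectivity.

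Thus $|D|=2$, and $\sigma_X(t)=\sigma_{X'}(t)$ for all typical $t$. It follows that $\sigma_X(i)=\sigma_{X'}(i)$ whenever $i$ lies in two typical ports. Let $I$ be the set of all other points. By (P1),
\[
\sum_{i\in I}\bigl(d_i/(8\kappa)-\sqrt k-1\bigr)\leq O(k^{2-\alpha}).
\]
So the number of ports of any colour that meet $I$ is at most $\sum_{i\in I}d_i=O(\kappa k^{2-\alpha})=O(k^{2-3\alpha/4})$. This proves Claim~\ref{claim:parallel}.
\end{proof}

For an $(s-1)$-set $T$, the vertices $S_X$ with $X\supseteq T$ are therefore at pairwise distance two. Let $S_T$ be their common neighbour.

\begin{claim}\label{claim:test}
For every test, there are a port $t$ of its colour and a set $J$ such that $f(t\cup A)=S_A\triangle J$ for all its bases and members $A$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:test}]
The colour has at least $k^{2-\alpha/2}$ ports. By Claim~\ref{claim:parallel}, one of them, say $t$, is correct for all six members $X$ and has the same image $J=\sigma_X(t)$ for all six. For a base $T$, both $f(t\cup T)$ and $S_T\triangle J$ are adjacent to the three distinct vertices $S_{T+w}\triangle J$, $w\in W$, so they are equal. This proves Claim~\ref{claim:test}.
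\end{proof}

Any two $(s-1)$-sets $T,T'$ at distance two are the bases of a test, so Claim~\ref{claim:test} and the injectivity of $f$ give $S_T\neq S_{T'}$. Hence $A\mapsto S_A$ is a locally injective homomorphism on the $s$th edge layer of $Q_n$. By Lemma~\ref{layer}, there are $Y\subseteq[n]$ with $|Y|\geq n/2$, a set $S$ and an injection $\tau$ such that
\begin{equation}\label{eq:daisy}
S_A=S\triangle\tau(A)\quad\text{for all }A\subseteq Y\text{ with }|A|\in\{s-1,s\}.
\end{equation}
Since all the sets $S_X$ lie in $[m]$, so do $\tau(Y)$ and $S$.

Let $q$ be the largest power of two with $4sq^s\leq n$, and take $\mathcal D$ from Proposition~\ref{host} with $u=2$. By \eqref{eq:daisy}, $\mathcal D$ contains the ball of radius two around some $S_X$, and hence a vertex of $f(H)$. As $f$ was arbitrary, $Q_m-\mathcal D$ is $H$-free. The proportion of edges that meet $\mathcal D$ is at most $2|\mathcal D|/2^m$, so
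\[
1-\pi_\square(H)\leq80q^{-(s-5)^2}=O_s\bigl(n^{-(s-10)}\bigr).
\]
Given a large $N$, choose the largest $n$ with $7k^2n^s\leq N$. Then $N=\Theta_s(n^{s+40/\alpha})$. So $g=\Omega_\eps(\log N)$, and the choice of $s$ gives $1-\pi_\square(H)\leq N^{-1+\eps}$.

Finally, as in~\cite{AP}, colour each edge of $Q_m$ by the parity of its prefix sum. Given $f$, choose a test inside $Y$ with $\tau(x)<\tau(w)<\tau(y)$ for some $w\in W$. By Claim~\ref{claim:test} and \eqref{eq:daisy}, $f(H)$ contains the edges of direction $\tau(w)$ at $S_{R+x}\triangle J$ and at $S_{R+y}\triangle J$. These two vertices differ exactly in $\tau(x)$ and $\tau(y)$, so the two edges have different colours. Thus no copy of $H$ is monochromatic, and Theorem~\ref{main} follows. \qed

\section{Proof of Theorem~\ref{ramsey}}

By a theorem of Alon, Radoi\v{c}i\'c, Sudakov and Vondr\'ak~\cite{ARSV}, a subgraph of an edge layer has the Ramsey property if the prefix sum of each of its edges depends only on the direction. We order $Z$ so that $Z_1<Z_2<Z_3$.

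Let $k$ be large and take $\mathcal T$ as in Section~\ref{sec:main}. Every point lies in at most $3k$ triples, so $\Omega(k^{1-\alpha/5})$ points of $Z_2$ lie in at least $k^{1-\alpha/4}$ members of $\mathcal T$. Let $Y$ consist of $n=\lfloor k^{1-\alpha/3}\rfloor$ such points.

For all $i<j$ in $Y$ in turn, we choose $t_1,t_2,t_3\in\mathcal T$ with $i\in t_1\cap t_2$ and $j\in t_3$. Let $l_1,l_2$ be the points of $t_1,t_2$ in $Z_3$, and let $a$ be the point of $t_3$ in $Z_1$. We call $\{i,l_1\}$, $\{i,l_2\}$ and $\{a,j\}$ the \emph{feet} of $\{i,j\}$, and $\{a,i\}$ its \emph{guard}. We require that
\begin{itemize}
\item all chosen triples are distinct, all guards are distinct, and no guard lies in a chosen triple;
\item neither $\{a,i,l_r\}$ nor $\{a,j,l_r\}$ is a vertex of $\Gamma_0$, for $r=1,2$.
\end{itemize}
Each point of $Y$ lies in $O(n)$ earlier triples and guards, and members of $\mathcal T$ through a common point are otherwise disjoint. So if we choose $t_3$ first and then $t_1$ and $t_2$, only $O(n)=o(k^{1-\alpha/4})$ candidates are excluded each time. The choice is therefore possible.

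To obtain $H$, delete the chosen triples from $\Gamma$. Then add each set $\{i,j\}$ as a new vertex, and join it to its feet by paths of length two through $\{i,j,l_1\}$, $\{i,j,l_2\}$ and $\{a,i,j\}$. This graph lies in the third edge layer, has at most $7k^2$ vertices and has maximum degree three. Its girth exceeds $g$, since distinct feet are at distance greater than $g$ in $\Gamma$. Every edge with direction in $Z_r$ has prefix sum $r-1$; for the new edges this uses $i<j$. Thus $H$ has the Ramsey property.

Let $f$ be an embedding of $H$ into $Q_m$. Apply Proposition~\ref{rigidity}, and compose $f$ with an automorphism of $Q$ so that the standard map is the identity. Guards are not loose. So for all but $O(k^{2-\alpha})$ sets $\{i,j\}\subseteq Y$, the guard and the six remaining neighbours of the feet in $\Gamma$ are vertices of $H$ fixed by $f$.

Consider such a set. The images of its feet are $\{i,l_r\}\cup E_r$ for $r=1,2$ and $\{a,j\}\cup E_3$. Here each of $E_1,E_2,E_3$ is either empty or consists of the two points added by the remaining edges of $\Gamma$ at that foot. Our second requirement gives $a\notin E_r$ and $l_r\notin E_3$ for $r=1,2$. Hence the $r$th and the third image are at distance $4+|E_r|+|E_3|$. This distance is at most four, so all three feet are fixed by $f$.

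The set $f(\{i,j\})$ is now a midpoint of a shortest path from $\{i,l_r\}$ to $\{a,j\}$ for both $r=1$ and $r=2$. Since $l_1\neq l_2$, it is a subset of $\{a,i,j\}$, and so it is $\emptyset$, $\{a,i\}$ or $\{i,j\}$. The first case occurs at most once in total, and the second set is already the image of the guard.

Thus $f$ fixes all but $O(k^{2-\alpha})$ of the $2$-subsets of $Y$. By Tur\'an's theorem, it fixes all $2$-subsets of some set of $\Omega(n^2/k^{2-\alpha})=\Omega(k^{\alpha/3})$ points. Undoing the automorphism, we find $S,Y'\subseteq[m]$ with $|Y'|=\Omega(k^{\alpha/3})$ such that the original copy of $H$ contains $S\triangle X$ for all $2$-sets $X\subseteq Y'$. Proposition~\ref{host} with $s=2$, $u=0$ and a suitable $q=\Theta(k^{\alpha/6})$ gives $1-\pi_\square(H)=O(k^{-\alpha/6})$. Taking $k=\lfloor\sqrt{N/7}\rfloor$ proves Theorem~\ref{ramsey}. \qed

\section{Concluding remarks}

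By Theorem~\ref{main} and \eqref{eq:trivial}, for each fixed $g$ the minimum of $1-\pi_\square(H)$ over subcubic layered graphs with at most $N$ vertices and girth at least $g$ is $N^{-1+o(1)}$. The minimum over all cubical graphs with at most $N$ vertices has the same form. Our $H$-free subgraphs are obtained by deleting vertices only, so both theorems also hold for the vertex Tur\'an density considered in~\cite{AP}.

We do not know whether the factor $N^\eps$ in Theorem~\ref{main} can be replaced by a power of $\log N$. The constant $c$ that we obtain in Theorem~\ref{ramsey} is very small, and it would be interesting to decide whether graphs with the Ramsey property can also have density $1-N^{-1+o(1)}$.

\end{document}
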